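# The optimal radius for recovering a circular ordering is one third

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy and Pachter proved that neighbor-net finds a correct circular ordering for every Kalmanson matrix. They also asserted that it tolerates errors of up to half the smallest split weight. We show that no algorithm tolerates errors of one third of that weight, and that neighbor-net tolerates only a fraction O(1/n) of it. Our main result is a polynomial-time algorithm that attains the optimal constant 1/3, improving on the known constant 1/4. The guarantee holds split by split: if the input is within ε of a circular metric, the output displays every split of weight greater than 3ε. The algorithm does not need to know ε.

## 1. Introduction

Let $X$ be a set of $n\ge4$ points. A *dissimilarity* is a symmetric function on $X\times X$ that vanishes on the diagonal. A *split* $S=A|B$ is a partition of $X$ into two nonempty sides. It is *trivial* if one side is a singleton. We often name a split by one of its sides. Put $\Delta_S(x,y)=1$ if $S$ separates $x$ from $y$, and $\Delta_S(x,y)=0$ otherwise. Two splits are *compatible* if some side of one is disjoint from some side of the other.

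Circular orderings are taken up to rotation and reflection. An ordering *displays* a split if both sides are arcs. A family of splits is *circular* if one ordering displays them all. A *circular metric* is a sum
$$d=\sum_S\lambda_S\Delta_S,\qquad\lambda_S\ge0,$$
in which the splits of positive weight, called the *splits of $d$*, form a circular family. These are exactly the metrics that satisfy the Kalmanson conditions for some ordering [CF]. We call $d$ *full* if its splits are all the splits displayed by one ordering. Let $\lambda_{\min}$ be the least weight of a nontrivial split of $d$.

Consider a method that maps a dissimilarity $\delta$ to a circular ordering. Its *radius* is the supremum of all $\rho$ such that, whenever $\|\delta-d\|_\infty<\rho\lambda_{\min}$, the output displays every split of $d$.

### Previous results

* Neighbor-net [BM] is correct when $\delta=d$. This was proved by Bryant, Moulton and Spillner [BMS] and, for general weighting schemes, by Levy and Pachter [LP].
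* The corollary "Optimal radius" in [LP, Section 4] asserts that neighbor-net has radius $1/2$. Its proof bounds below by $\lambda_{\min}$ the total weight of the splits that separate two given pairs of points. This is valid when $d$ is full, but in general there may be no such split. Theorems 2 and 3 below show that the general assertion is false.
* The best valid general bound I know is $1/4$. The isolation indices of Bandelt and Dress [BD2] equal the split weights on a circular metric, and they change by at most $2\varepsilon$ under errors of size $\varepsilon$. Thresholding at $2\varepsilon$ therefore keeps only true splits, including all those of weight greater than $4\varepsilon$. Roch and Wang [RW, Theorem 1] recover the exact split set with the same constant $1/4$, even when long distances are unreliable.
* For reconstructing trees, neighbor-joining has the optimal radius $1/2$ [A], and it recovers each edge of weight greater than $4\varepsilon$ [MLP].

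### New results

**Theorem 1.** There is an algorithm that, given only a dissimilarity $\delta$, computes in $O(n^5)$ operations a circular ordering $\hat\pi$ with the following properties. For every circular metric $d=\sum\lambda_S\Delta_S$, with $\varepsilon=\|\delta-d\|_\infty$:

* (a) $\hat\pi$ displays every split with $\lambda_S>3\varepsilon$.
* (b) $\hat\pi$ displays every split with $\lambda_S>2\varepsilon$ that is compatible with all splits of $d$.
* (c) If $d$ is full and $\lambda_{\min}>2\varepsilon$, then $\hat\pi$ displays all splits of $d$.

Part (a) gives radius at least $1/3$, and it assumes nothing about the weights of the other splits. Parts (b) and (c) show that the same algorithm keeps the constant $1/2$ for trees and for the case established in [LP].

**Theorem 2.** For every $n\ge5$, no method has radius greater than $1/3$, whatever its running time. Every method fails on some instance with $\|\delta-d\|_\infty=\lambda_{\min}/3$.

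Thus the optimal radius is exactly $1/3$. We also make the consistency theorem of [LP] quantitative. Neighbor-net and its weightings are recalled in Section 6.

**Theorem 3.**

* (a) Suppose the weighting used by neighbor-net always gives mass at least $\gamma>0$ to each end of each block. If $\|\delta-d\|_\infty<\gamma^2\lambda_{\min}/(6n)$, then the output displays every split of $d$.
* (b) For $n\ge7$ and every weighting, neighbor-net has radius at most $1/(2n-6)$.

The case $\delta=d$ of (a) is the consistency theorem. For the balanced TSP weighting of [LP] we have $\gamma=1/2$, so the radius lies between $1/(24n)$ and $1/(2n-6)$.

To prove Theorem 1 we define *good* splits using $\delta$ alone, and show that all sufficiently heavy splits are good. The main work is to prove that the good splits of an arbitrary dissimilarity form a circular family. The only external result needed is Tucker's obstruction theorem with its algorithmic version, stated in Section 3.

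## 2. Good splits

Write $xy$ for $\delta(x,y)$. For distinct points put
$$\langle x\,y\,u\,v\rangle=xu+yv-xy-uv,\qquad s_z(x,y)=xz+yz-xy.$$
Then
$$s_z(x,y)-s_z(x,u)=\langle x\,y\,u\,z\rangle.\tag{1}$$
"In cyclic order" always allows either direction around the circle.

**Definition.** A *certificate* for a split $S$ is a pair $(\pi,\eta)$, where $\pi$ is an ordering that displays $S$ and $\eta\ge0$, such that:

* **(C1)** $\langle x\,y\,u\,v\rangle\le2\eta$ whenever $x,u,y,v$ are in cyclic order, that is, whenever the chords $xy$ and $uv$ cross.
* **(C2)** $\langle x\,y\,u\,v\rangle>\eta$ whenever $x,y,u,v$ are in cyclic order and $S$ separates $\{x,y\}$ from $\{u,v\}$.
* **(C3)** $s_z(x,y)>s_z(u,v)$ whenever $x,y,u,z,v$ are in cyclic order and $S$ separates $\{x,y\}$ from $\{u,z,v\}$.

The split $S$ is *strong* if $\langle x\,y\,u\,v\rangle>0$ whenever $S$ separates $\{x,y\}$ from $\{u,v\}$. This is Buneman's condition [B]. A split is *good* if it is strong or has a certificate.

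Goodness is hereditary. If $S$ is good and $Y\subseteq X$ meets both sides, then the restriction of $S$ to $Y$ is good for $\delta|_Y$.

We will repeatedly evaluate our two expressions on a single split metric $\Delta_T$.

* **(E1)** On $\Delta_T$, the value of $\langle x\,y\,u\,v\rangle$ is $2$ if $T$ separates $\{x,y\}$ from $\{u,v\}$. It is $-2$ if $T$ separates $\{x,u\}$ from $\{y,v\}$, and $0$ otherwise. In an ordering that displays $T$, it is therefore nonnegative if $x,y,u,v$ are in cyclic order, and nonpositive if $xy$ and $uv$ cross.
* **(E2)** On $\Delta_T$, the value of $s_z(x,y)$ is $2$ if $T$ separates $\{x,y\}$ from $z$, and $0$ otherwise. If $x,y,u,z,v$ are in cyclic order in an ordering that displays $T$, then $s_z(x,y)-s_z(u,v)\ge0$. Indeed, an arc that contains $u,v$ but not $z$ contains $x,y$.

**Lemma 4.** Every split described in Theorem 1(a), (b) or (c) is good.

*Proof.* Let $\pi$ display the splits of $d$. Passing from $d$ to $\delta$ changes a bracket by at most $4\varepsilon$. It changes $s_z(x,y)-s_z(u,v)$ by at most $6\varepsilon$.

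(a) We check that $(\pi,2\varepsilon)$ is a certificate. By (E1), the brackets in (C1) are at most $4\varepsilon$, and those in (C2) are at least $2\lambda_S-4\varepsilon>2\varepsilon$. By (E2), the differences in (C3) are at least $2\lambda_S-6\varepsilon>0$.

(b) Suppose $S$ separates $\{x,y\}$ from $\{u,v\}$. By compatibility, no split of $d$ separates $\{x,u\}$ from $\{y,v\}$. Hence $\langle x\,y\,u\,v\rangle\ge2\lambda_S-4\varepsilon>0$, and $S$ is strong.

(c) For all $x,y,u,v$ in cyclic order we have $\langle x\,y\,u\,v\rangle\ge2\lambda_{\min}-4\varepsilon>0$. Since $\langle x\,u\,y\,v\rangle=-\langle x\,y\,u\,v\rangle$, this gives (C1) and (C2) with $\eta=0$. It also gives (C3), because (1) yields
$$s_z(x,y)-s_z(u,v)=\langle x\,y\,u\,z\rangle+\langle u\,x\,v\,z\rangle.\qquad\square$$

## 3. The good splits form a circular family

Consider the following two configurations of splits.

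* A *cycle configuration* has points $z,x_1,\dots,x_k$, with $k\ge3$. Its splits are the $k$ pairs $\{x_i,x_{i+1}\}$, with indices modulo $k$.
* The *six-point configuration* has points $a_1,a_2,a_3,b_1,b_2,b_3$. Its splits are the three pairs $P_i=\{a_i,b_i\}$ and $A=\{a_1,a_2,a_3\}$.

**Obstruction theorem** ([T], [BL], [LM]; see [S, Section 3.1]). *A family of splits is not circular if and only if some subfamily, restricted to some subset of $X$, is one of these configurations. Given $N\ge1$ splits, one can find in $O(Nn)$ time either an ordering that displays them all, or such a subfamily and subset.*

In the notation of [S], the two configurations are $M_I^*(k)$ and $M_{IV}$. The other forbidden matrices listed there arise from these by complementing rows and permuting rows and columns. Complementing a row does not change the split it represents.

**Lemma 5.** In a cycle configuration, let $\{x,y\}$ be a pair $\{x_i,x_{i+1}\}$ that minimizes $s_z$. Then the split $\{x,y\}$ is not good.

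*Proof.* Let $u$ be the other neighbor of $x$ on the cycle $x_1\cdots x_k$. By (1), $\langle x\,y\,u\,z\rangle\le0$, so the split is not strong.

Suppose it has a certificate. Write its ordering as $x,y,R,z,L$, where $R$ and $L$ are possibly empty sequences. For $u\in R$ and $v\in L$, (1) and (C2) give
$$s_z(x,y)>s_z(x,u),\qquad s_z(x,y)>s_z(y,v),$$
and (C3) gives $s_z(x,y)>s_z(u,v)$. So every other pair with one point in $L\cup\{x\}$ and one in $R\cup\{y\}$ has a strictly smaller value of $s_z$. The cycle $x_1\cdots x_k$ has at least two edges between these two sets. This contradicts minimality. $\square$

**Lemma 6.** For any dissimilarity, at least one split of the six-point configuration is not good.

*Proof.* Suppose all four splits are good. We may relabel the points by permuting the indices or by exchanging the letters $a$ and $b$.

**Notation.** Indices are taken modulo 3. For an index $i$ and a sign $\sigma=\pm1$, put $j=i+\sigma$ and $k=i-\sigma$, and define
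$$\begin{aligned}
\theta_i^\sigma&=\langle b_i\,a_i\,b_j\,a_k\rangle=a_ia_k+b_ib_j-a_ib_i-a_kb_j,\\
\varphi_i^\sigma&=\langle b_i\,a_i\,a_k\,b_j\rangle=a_ib_j+a_kb_i-a_ib_i-a_kb_j,\\
\psi_{jk}=\psi_{kj}&=\langle b_j\,a_j\,a_k\,b_k\rangle=a_jb_k+a_kb_j-a_jb_j-a_kb_k.
\end{aligned}$$
Put $D=\sum_l(a_lb_{l+1}-a_{l+1}b_l)$. Expanding the definitions gives, for all $i$ and $\sigma$,
$$\psi_{jk}=\varphi_j^++\varphi_k^-,\qquad \varphi_i^+-\varphi_i^-=D=\sum_l\theta_l^+-\sum_l\theta_l^-,\tag{2}$$
$$\varphi_i^\sigma-\theta_i^\sigma=\langle a_i\,a_k\,b_j\,b_i\rangle,\qquad-\theta_i^\sigma=\langle a_i\,a_k\,b_i\,b_j\rangle,\tag{3}$$
$$s_{a_k}(P_i)-s_{a_k}(P_j)=\theta_i^\sigma-\theta_j^{-\sigma},\qquad s_{b_j}(P_i)-s_{b_j}(P_k)=\theta_i^\sigma-\theta_k^{-\sigma}.\tag{4}$$

**Step 1. Each index $i$ has at least one of the following types.**

* Type $\mathsf S$: $\theta_i^+>0$ and $\theta_i^->0$.
* Type $\mathsf T^\sigma$: $\theta_i^\sigma>0$, and $P_i$ has a certificate $(\pi_i,\eta_i)$ with $\varphi_i^\sigma-\theta_i^\sigma\le2\eta_i$.
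* Type $\mathsf N_l$, for some $l\ne i$: $\theta_i^+>\theta_l^-$ and $\theta_i^->\theta_l^+$.
* Type $\mathsf I^\sigma$: $\theta_i^\sigma>\theta_l^{-\sigma}$ for both $l\ne i$, and $2\varphi_i^{-\sigma}>\max(0,\psi_{jk})$.

If $P_i$ is strong, then $i$ has type $\mathsf S$. Otherwise take a certificate $(\pi_i,\eta_i)$. Read $\pi_i$ as $b_i,a_i$, followed by a list of the other four points.

Suppose that, for some $\sigma$, the point $b_j$ precedes $a_k$ in the list. Then (C2) gives $\theta_i^\sigma>0$, and (C1) with (3) gives $\varphi_i^\sigma-\theta_i^\sigma\le2\eta_i$. This is type $\mathsf T^\sigma$.

Otherwise $a_k$ precedes $b_j$ and $a_j$ precedes $b_k$. The list then starts with an $a$ and ends with a $b$. Choose $\sigma$ so that it starts with $a_j$.

* If the list ends with $b_j$, then (C3) gives $s_z(P_i)>s_z(P_j)$ for both $z\in P_k$. The first identity in (4) for $\sigma$, and the second for $-\sigma$, give type $\mathsf N_j$.
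* If the list ends with $b_k$, it is $a_j,a_k,b_j,b_k$. By (C3), both differences in (4) are positive. By (C2), $\varphi_i^{-\sigma}=\langle b_i\,a_i\,a_j\,b_k\rangle>\eta_i\ge0$. By (C1), $\psi_{jk}\le2\eta_i$. This is type $\mathsf I^\sigma$.

**Step 2. Constraints on the types.** Call $i$ *negative* if $\theta_i^+<0$ and $\theta_i^-<0$. A negative index can have only types $\mathsf N$ and $\mathsf I$. Note also, directly from the definitions:

$(*)$ If $i$ has type $\mathsf N_l$, then $l$ has none of the types $\mathsf N_i,\mathsf I^+,\mathsf I^-$.

(i) *A negative index has no type $\mathsf N$.* Suppose $i$ is negative of type $\mathsf N_l$, and let $h$ be the third index. Then $l$ is negative, so by $(*)$ it has type $\mathsf N_h$. In the same way, $h$ is negative of type $\mathsf N_i$. Thus $\theta^++\theta^-$ decreases strictly along $i,l,h,i$, which is impossible.

(ii) *If $i$ is negative of type $\mathsf I^\sigma$, then each other index has type $\mathsf T^\sigma$ or $\mathsf I^\sigma$.* Let $l,h$ be the other indices. We have $\theta_l^{-\sigma},\theta_h^{-\sigma}<\theta_i^\sigma<0$. This excludes the types $\mathsf S,\mathsf T^{-\sigma},\mathsf I^{-\sigma},\mathsf N_i$ for $l$. If $l$ had type $\mathsf N_h$, then $\theta_h^\sigma<\theta_l^{-\sigma}<0$, so $h$ would be negative. By (i) and $(*)$, $h$ would then have no type at all.

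(iii) *The three indices do not all have type $\mathsf I^\sigma$ with the same $\sigma$.* If they did, summing $\theta_i^\sigma>\theta_{i+1}^{-\sigma}$ would give $\sigma D>0$. Summing $2\varphi_i^{-\sigma}>\psi_{jk}$ and using (2) would give $\sum_i\varphi_i^{-\sigma}>\sum_i\varphi_i^\sigma$, that is, $\sigma D<0$.

**Step 3. The split $A$.** If $A$ were strong, every index would be negative by (3). By (i) and (ii), all three would have the same type $\mathsf I^\sigma$, contradicting (iii). So $A$ has a certificate $(\pi,\eta)$.

Call $(i,\sigma)$ *crossed* if $a_i,a_k,b_i,b_j$ are in cyclic order in $\pi$. If it is not crossed, then $a_i,a_k,b_j,b_i$ are in cyclic order. By (3), (C1) and (C2),
$$\begin{aligned}
(i,\sigma)\text{ crossed}&\ \Longrightarrow\ \theta_i^\sigma<-\eta\ \text{ and }\ \varphi_i^\sigma\le2\eta,\\
(i,\sigma)\text{ not crossed}&\ \Longrightarrow\ \varphi_i^\sigma-\theta_i^\sigma>\eta.
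\end{aligned}\tag{5}$$
In particular,
$$i\text{ has type }\mathsf T^\sigma\ \Longrightarrow\ \varphi_i^\sigma>\eta.\tag{6}$$

Label the points so that $\pi$ is $a_1,a_2,a_3$ followed by the $b$'s. Both signs are crossed

* for $i=1$, if $b_1$ is the first $b$;
* for $i=3$, if $b_3$ is the last $b$;
* for $i=2$, if the $b$'s occur as $b_3,b_2,b_1$.

In these cases, relabel so that the index with both signs crossed is 2.

The remaining orders of the $b$'s are $b_2,b_3,b_1$ and $b_3,b_1,b_2$. They are equivalent under reflection together with the exchange of indices 1 and 3. So the only other case is the *exceptional ordering*
$$\pi=(a_1,a_2,a_3,b_2,b_3,b_1).$$
Here $(2,-)$ and $(3,-)$ are crossed. Moreover, (C1) and (C2) give
$$\theta_2^++\theta_3^+=-\langle a_2\,a_3\,b_2\,b_3\rangle-\langle a_1\,a_2\,b_3\,b_1\rangle<-2\eta,\tag{7}$$
$$\psi_{23}\le2\eta,\qquad\langle a_1\,a_3\,b_3\,b_1\rangle>0.\tag{8}$$
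The relabeling $a_1\leftrightarrow b_1$, $a_2\leftrightarrow b_3$, $a_3\leftrightarrow b_2$ preserves this ordering and exchanges $\theta_2^+$ with $\theta_3^+$. By (7), we may therefore assume $\theta_2^+<-\eta$.

In every case we now have
$$\theta_2^+<-\eta,\qquad\theta_2^-<-\eta.\tag{9}$$
By (i), index 2 has a type $\mathsf I^\sigma$. If $(2,\sigma)$ is crossed, we make $\sigma=+$ by exchanging indices 1 and 3 if necessary. If it is not crossed, then $\pi$ is exceptional and $\sigma=+$ already.

So we may assume that (9) holds, that index 2 has type $\mathsf I^+$, and that one of the following holds:

* **(α)** $\varphi_2^+\le2\eta$;
* **(β)** inequalities (7) and (8).

Type $\mathsf I^+$ for index 2 says that
$$\theta_1^-<\theta_2^+,\qquad\theta_3^-<\theta_2^+,\qquad2\varphi_2^->\max(0,\psi_{13}).\tag{10}$$

**Step 4. The contradiction.** By (ii) and (iii), two cases remain.

*Case 1: $\{l,h\}=\{1,3\}$, where $l$ has type $\mathsf I^+$ and $h$ has type $\mathsf T^+$.* By (2) and the definition of type $\mathsf I^+$,
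$$2\varphi_2^->\varphi_l^-+\varphi_h^+,\qquad2\varphi_l^->\varphi_2^-+\varphi_h^+.$$
Hence both $\varphi_2^-$ and $\varphi_l^-$ exceed $\varphi_h^+$, and $\varphi_h^+>\eta$ by (6). Next,
$$D=(\theta_2^+-\theta_h^-)+(\theta_l^+-\theta_2^-)+(\theta_h^+-\theta_l^-)>\eta,$$
because the first two terms are positive, $\theta_h^+>0$, and $\theta_l^-<\theta_2^+<-\eta$.

Thus $\varphi_2^+=\varphi_2^-+D>2\eta$, so (α) fails. Both $\varphi_h^+$ and $\varphi_l^+=\varphi_l^-+D$ exceed $\eta$. Thus $\psi_{23}=\varphi_2^-+\varphi_3^+>2\eta$, so (β) fails too.

*Case 2: indices 1 and 3 both have type $\mathsf T^+$.* By (2), (10) and $\theta_3^+>0$,
$$D-\theta_1^+>-\theta_2^+-\theta_2^-.\tag{11}$$
By (9) and $\theta_1^+>0$, this gives $D>2\eta$. So $\varphi_2^+=\varphi_2^-+D>2\eta$, and (α) fails. Hence (β) holds. Now (7) gives $\theta_2^+<-2\eta$, so (11) and (9) give
$$D-\theta_1^+>3\eta.\tag{12}$$

Let $(\pi_1,\eta_1)$ be the certificate of $P_1$ from the definition of type $\mathsf T^+$. Apply (C2) to the points $b_1,a_1,a_3,b_3$ in $\pi_1$. Depending on their order, one of the two numbers
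$$\langle b_1\,a_1\,a_3\,b_3\rangle=\psi_{13},\qquad\langle b_1\,a_1\,b_3\,a_3\rangle=\psi_{13}-\langle a_1\,a_3\,b_3\,b_1\rangle$$
exceeds $\eta_1$. By (8), $\psi_{13}>\eta_1$ in either case. Using (2) and (12), we obtain
$$2\psi_{13}>2\eta_1\ge\varphi_1^+-\theta_1^+=(\psi_{13}-\varphi_3^+)+D-\theta_1^+>\psi_{13}-\varphi_3^++3\eta.$$
Thus $\psi_{13}+\varphi_3^+>3\eta$. On the other hand, (10), (2), (8) and (6) give
$$\psi_{13}+\varphi_3^+<2\varphi_2^-+\varphi_3^+=2\psi_{23}-\varphi_3^+<3\eta.$$
This contradiction proves the lemma. $\square$

Heredity, Lemmas 5 and 6, and the obstruction theorem give the following.

**Corollary 7.** The good splits of any dissimilarity form a circular family.

## 4. The algorithm: proof of Theorem 1

We never need to decide whether a split is good on all of $X$. We start with a short list that contains every nontrivial good split, and delete only splits that are shown not to be good.

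Fix $z\in X$. For distinct $x,y\in X\setminus\{z\}$ put
$$A_{xy}=\{x,y\}\cup\bigl\{u\notin\{x,y,z\}:\ \min(s_z(x,u),s_z(y,u))\ge s_z(x,y)\bigr\}.$$
The next lemma is the standard argument for weak hierarchies [BD1].

**Lemma 8.** Every nontrivial good split has a side of the form $A_{xy}$.

*Proof.* Let $A$ be the side that does not contain $z$. Choose distinct $x,y\in A$ that minimize $s_z(x,y)$. Then $A\subseteq A_{xy}$. If $u\notin A\cup\{z\}$, goodness implies that $\langle x\,y\,u\,z\rangle>0$ or $\langle y\,x\,u\,z\rangle>0$. By (1), $u\notin A_{xy}$. $\square$

**Algorithm.**

1. Let $\mathcal F$ consist of the splits $A_{xy}\,|\,X\setminus A_{xy}$.
2. If $\mathcal F$ is circular, output an ordering that displays it, and stop.
3. Otherwise find a subfamily that restricts to one of the two configurations.
   * For a cycle configuration, delete from $\mathcal F$ the member whose restriction is the split singled out in Lemma 5.
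   * For the six-point configuration, delete a member whose restriction to the six points is not good. One exists by Lemma 6.
4. Return to step 2.

By Lemma 8 and heredity, $\mathcal F$ always contains every nontrivial good split. Trivial splits are displayed by every ordering. So the output displays all good splits, and Lemma 4 gives (a), (b) and (c).

Goodness on six points can be tested in constant time. First test whether the split is strong. Then, for each of the at most 60 orderings that display it, take the least $\eta\ge0$ that satisfies (C1), and test (C2) and (C3).

Step 1 takes $O(n^3)$ operations and produces at most $\binom{n-1}2$ splits. There are therefore $O(n^2)$ rounds. By the obstruction theorem, each takes $O(n^3)$ operations. The total is $O(n^5)$. $\square$

## 5. Optimality: proof of Theorem 2

Let $X=\{1,\dots,n\}$ with $n\ge5$. Put
$$d_0=3\Delta_{\{2,3\}}+3\Delta_{\{1,4\}}+3\sum_{x\in X}\Delta_{\{x\}},$$
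$$d=d_0+3\Delta_{\{1,2\}}+\Delta_{\{3\}}+\Delta_{\{4\}},\qquad d'=d_0+3\Delta_{\{3,4\}}+\Delta_{\{1\}}+\Delta_{\{2\}}.$$
The metric $d$ is circular for the ordering $(4,1,2,3,5,\dots,n)$, and $d'$ is circular for $(2,3,4,1,5,\dots,n)$. In both, the least split weight is 3, whether or not trivial splits are counted.

The difference $d-d'$ equals

* $-2$ on $\{1,2\}$, and on $\{3,z\}$ and $\{4,z\}$ for $z\ge5$;
* $+2$ on $\{3,4\}$, and on $\{1,z\}$ and $\{2,z\}$ for $z\ge5$;
* $0$ on all other pairs.

So the metric $\delta=(d+d')/2$ is at distance exactly 1 from both $d$ and $d'$. An ordering that displayed the splits of both would make each of the pairs $12,23,34,41$ adjacent. This is impossible for $n\ge5$. On input $\delta$, every method therefore fails for $d$ or for $d'$. $\square$

The constant in Theorem 1(b) is also optimal. The dissimilarity equal to 5 on all pairs is at distance 1 from each of the three tree metrics $2\Delta_S+2\sum_x\Delta_{\{x\}}$ with $S=\{1,2\},\{1,3\},\{2,3\}$. No ordering displays all three of these splits.

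## 6. The radius of neighbor-net: proof of Theorem 3

An *item* is a probability distribution on $X$. We identify a point with its point mass, and extend $\delta$ bilinearly to items. For a list of $M$ items with disjoint supports, put
$$Q_\delta(U,V)=(M-2)\,\delta(U,V)-\sum_{Z\ne U}\delta(U,Z)-\sum_{Z\ne V}\delta(V,Z).$$

Neighbor-net maintains a partition of $X$ into paths, called *blocks*, which are initially singletons. A *weighting* gives each block a probability distribution that is positive at its ends, and so makes it an item. The balanced TSP weighting is uniform on the ends. Each round has two selections.

1. Choose two blocks that minimize $Q_\delta$ on the list of blocks.
2. In that list, replace the two chosen blocks by their ends. Choose one end of each so as to minimize $Q_\delta$ on the new list. Join these ends by an edge, and give the merged block a distribution.

Ties are broken arbitrarily. The last remaining path is closed into a cycle.

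In [LP], two sums in the second criterion are printed as running over all points of the chosen blocks, although the leading coefficient counts only their ends. We sum over the ends, as in [BM]. Part (b) concerns only the first round, where the two readings agree.

We use three formulas, each obtained by expansion. First, for any three items $x,x',y$ of a list,
$$Q(x',y)-Q(x,y)=\sum_{Z\ne x,x',y}\langle x\,y\,Z\,x'\rangle.\tag{13}$$
Second, for any four items $x,x',y,y'$,
$$Q(x',y')-Q(x,y)=\sum_{Z\ne x,x',y,y'}\bigl(s_Z(x,y)-s_Z(x',y')\bigr).\tag{14}$$
Third, suppose the items are points and $T$ is a split of these points. Then
$$Q_{\Delta_T}(u,v)=-2-2F_T(u,v).\tag{15}$$
Here $F_T(u,v)=0$ if $T$ separates $u$ from $v$. Otherwise $F_T(u,v)$ is one less than the size of the side that contains neither of them.

### Proof of (a)

Put $\varepsilon=\|\delta-d\|_\infty$ and $\lambda=\lambda_{\min}$. On every list, $|Q_\delta-Q_d|\le3n\varepsilon$. So in either selection,
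$$Q_d(\text{chosen pair})-Q_d(\text{any eligible pair})\le6n\varepsilon<\gamma^2\lambda.\tag{16}$$

We show by induction on the rounds that some ordering $\pi$ displays all splits of $d$ and contains all edges added so far. This holds at the start, and at the end it proves (a).

Say that a split *crosses* an arc $W$ of $\pi$ if both of its sides meet both $W$ and its complement. We need two observations about a split displayed by $\pi$.

* If it does not cross $W$, it is still displayed after $W$ is reversed.
* If it crosses $W$, it separates the first point of $W$ and its predecessor from the last point of $W$ and its successor. Indeed, it cuts exactly two edges of $\pi$, one inside $W$ and one inside the complement.

*First selection.* Number the blocks $C_0,\dots,C_{m-1}$ along $\pi$, so that the chosen ones are $C_0$ and $C_j$ with $j\le m/2$. Suppose $j\ge2$, and put
$$G(d)=Q_d(C_0,C_j)-\frac1j\sum_{k=0}^{j-1}Q_d(C_k,C_{k+1}).$$
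Choose one representative from each block, independently and according to the weighting. By linearity, $G(\Delta_S)$ is the expectation of the same expression $g$ computed on the representatives. We label the representatives $0,\dots,m-1$.

If all representatives lie on one side of $S$, then $g=0$. Otherwise $S$ induces a split $T$ on them, and (15) gives
$$\frac{jg}2=\sum_{k=0}^{j-1}F_T(k,k+1)-jF_T(0,j).$$
For a split $S$ of $d$, the split $T$ separates at most two of the $j$ pairs $(k,k+1)$.

* If it separates none, then $g=0$.
* If it separates two, one side of $T$ is an interval of $t\le j-1$ indices inside $\{1,\dots,j-1\}$. Then
$$\frac{jg}2=(t-1)(m-t-1)+(j-t-1)(t-1)-j(t-1)=(t-1)(m-2t-2)\ge0.$$
* If it separates one, then $F_T(0,j)=0$ and $g\ge0$. If moreover $T$ is nontrivial, then $g\ge2(j-1)/j\ge1$.

Thus $G(\Delta_S)\ge0$ for every split $S$ of $d$.

Suppose a split $S$ of $d$ crosses $W=C_1\cup\dots\cup C_j$. Then $S$ separates an end of $C_0$ and an end of $C_1$ from an end of $C_j$ and an end of $C_{j+1}$. At most two blocks meet both sides of $S$. So with probability at least $\gamma^2$, the split $T$ separates $\{0,1\}$ from $\{j,j+1\}$, and then $g\ge1$. Hence $G(d)\ge\gamma^2\lambda$, contradicting (16).

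So no split of $d$ crosses $W$, and we may reverse $W$. We may therefore assume that the chosen blocks are adjacent in $\pi$.

*Second selection.* Write the chosen blocks along $\pi$ as $C=(x',\dots,x)$ and $C'=(y,\dots,y')$, with $x$ adjacent to $y$. If the pair $(x,y)$ is chosen, there is nothing to prove.

Suppose $(x',y)$ is chosen, with $x'\ne x$. By (E1), every split of $d$ contributes nonnegatively to (13). Suppose a split of $d$ crosses $C$. It separates $\{x,y\}$ from $\{u,x'\}$, where $u$ is the predecessor of $x'$. The point $u$ is an end of a block, so it has mass at least $\gamma$ in its item. Then (13), evaluated on $d$, is at least $2\gamma\lambda$, contradicting (16). So we may reverse $C$, which makes $x'y$ an edge of $\pi$. The choice $(x,y')$ is symmetric.

Finally suppose $(x',y')$ is chosen, with $x'\ne x$ and $y'\ne y$. If $m=2$, then $x'y'$ is already an edge of $\pi$. Let $m\ge3$. By (E2), every split of $d$ contributes nonnegatively to (14). A split of $d$ that crosses $C$ contributes at least $2\gamma\lambda$, through the predecessor of $x'$. A split of $d$ that crosses $C'$ does the same, through the successor of $y'$. By (16), neither exists. Reversing both blocks makes $x'y'$ an edge of $\pi$. This completes the induction. $\square$

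### Proof of (b)

Take an ordering that begins $x,a,c,b,y$. Let $d$ give weight 1 to the splits $\{x,a\}$ and $\{b,y\}$ and to all trivial splits, and a large weight $L$ to $\{a,c,b\}$. Then $\lambda_{\min}=1$.

No ordering that displays these splits has $a$ adjacent to $b$. Such an ordering would contain $x,a,b,y$ consecutively, so $\{a,b,c\}$ would not be an arc.

By (15),
$$Q_d(a,b)-Q_d(a,c)=Q_d(a,b)-Q_d(b,c)=2.$$
Fix $\varepsilon$ with $1/(2n-6)<\varepsilon\le1/2$. Obtain $\delta$ from $d$ as follows, where $t$ ranges over $X\setminus\{a,b,c\}$:

* subtract $\varepsilon$ on the pairs $ab$ and $ct$;
* add $\varepsilon$ on the pairs $ac$, $bc$, $at$ and $bt$.

By (13),
$$Q_\delta(a,b)-Q_\delta(a,c)=Q_\delta(a,b)-Q_\delta(b,c)=2-4(n-3)\varepsilon<0.$$

For $T=\{a,b,c\}$, we have $F_T=n-4\ge3$ on pairs inside $T$, and $F_T\le2$ on all other pairs. So for large $L$, the minimum of $Q_\delta$ is attained only inside $T$, and hence only at $(a,b)$. Neighbor-net therefore joins $a$ to $b$ in its first round, whatever the weighting, and its output fails to display some split of $d$. Since $\varepsilon$ can be arbitrarily close to $1/(2n-6)$, this proves (b). $\square$
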